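\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thrm*}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}

\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand\dist{\mathrm{dist}}
\newcommand\tI{\mathrm{I}}
\newcommand\tII{\mathrm{II}}
\newcommand\tIII{\mathrm{III}}

\begin{document}

\title{On the rotation distance between trees of arbitrary arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal rotation distance between two $(m+1)$-ary trees with $n$ inner nodes, or the maximal flip distance between two dissections of a convex polygon into $n$ cells with $m+2$ sides, lies between $2n-14$ and $2n-3$, for every~$m$ and every $n \ge 2$. For ternary trees with $n \ge 4$, it lies between $2n-8$ and $2n-4$.
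\end{abstract}

\maketitle

Fix $m \ge 1$, and consider an operation with $m+1$ arguments. A product of $2m+1$ factors can be bracketed in $m+1$ ways, namely
$$x_1 \cdots x_{i-1}\,(x_i \cdots x_{i+m})\,x_{i+m+1} \cdots x_{2m+1} \qquad (1 \le i \le m+1),$$
and a \emph{rotation} replaces one of these bracketings with another, somewhere inside a larger product. The products that use the operation $n$ times are encoded by the $(m+1)$-ary trees with $n$ inner nodes. We write $d_m(n)$ for the maximal number of rotations needed to pass from one such tree to another.

Dually, the trees are dissections of a convex $(mn+2)$-gon into $(m+2)$-gons, and rotations are \emph{flips}. The resulting graph is that of the associahedron for $m = 1$. In general, it is the adjacency graph of the facets of the generalized cluster complex of type~$A_{n-1}$ \cite{FoR, Tza}. Its Hamilton cycles and its random walk are studied in \cite{HHP, AMV} and~\cite{EpF}.

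The binary case is settled. D.\,Sleator, R.\,Tarjan, and W.\,Thurston~\cite{STT} proved $d_1(n) \le 2n-6$ for $n \ge 11$, and obtained equality for large~$n$ by computing hyperbolic volumes. P.\,Dehornoy~\cite{Deh} gave a combinatorial proof of $d_1(n) \ge 2n - O(\sqrt n)$. Then L.\,Pournin~\cite{Pou} proved $d_1(n) = 2n-6$ for all $n \ge 11$. For $m \ge 2$, we know of no published determination of even the leading term of~$d_m(n)$. The case $m = 2$ amounts to sliding edges in noncrossing spanning trees on points in convex position. Lower bounds for slides follow from those for arbitrary edge exchanges \cite{BKUV, BDKUV}, but their leading coefficient cannot exceed~$5/3$, by~\cite{BKUV}.

Here we extend the theorem of~\cite{Deh} to every arity, and replace its error term with an absolute constant.

\begin{thrm*}
For all $m \ge 1$ and $n \ge 2$, we have
$$2n - 14 \le d_m(n) \le 2n-3.$$
Moreover, we have $2n-8 \le d_2(n) \le 2n-4$ for $n \ge 4$.
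\end{thrm*}

The new content is the lower bounds for $m \ge 2$. They are optimal up to the additive constant, and they are attained by explicit trees. We do not determine the exact value of~$d_m(n)$.

The proofs in \cite{Deh} and~\cite{Pou} are inductions that delete leaves, and they rest on the fact that such a deletion maps a rotation to a rotation or to nothing. We have no substitute for this fact when $m \ge 2$, and we use no induction. The obvious upper bound spends one flip on removing each diagonal of the source, and another on creating each diagonal of the target. A path can do better only by using \emph{direct} flips, which perform both tasks at once; these are essentially the perfect flips of~\cite{ABB}. For suitable dissections, we show that all but twelve of the direct flips are paid for by \emph{idle} flips, which perform neither task. Two ideas are borrowed. Zigzags serve as extremal examples in \cite{Deh, Pou}. The plan of exhibiting unavoidable flips of several types, and then checking that the types do not overlap, is that of~\cite{Deh}.

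Section~\ref{S:Frame} contains the definitions, the upper bounds, and a congruence property of flips on which the rest depends. In Section~\ref{S:Steps}, we sort the direct flips into six types and treat four of them. The last two types are treated in Section~\ref{S:Ternary} for ternary trees, and in Section~\ref{S:General} for all $m \ge 2$.

\section{Trees, rotations, and dissections}
\label{S:Frame}

\subsection{Dissections}

Let $P$ be a convex $(mn+2)$-gon. A \emph{chord} is a segment joining two vertices of~$P$, so it is a side or a diagonal. Two chords \emph{cross} if they are distinct and meet in the interior of~$P$.

\begin{defi}
A \emph{dissection} is a set of $n-1$ pairwise noncrossing diagonals that cut~$P$ into $n$ cells, each with $m+2$ sides. The two cells adjacent to a diagonal~$g$ form a $(2m+2)$-gon in which $g$ joins opposite vertices. A \emph{flip} replaces~$g$ with another diagonal joining opposite vertices of that polygon. We write $\dist(T, T')$ for the least number of flips that transform~$T$ into~$T'$.
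\end{defi}

Note that the two diagonals exchanged by a flip cross. Once a side of~$P$ is chosen as a root, the dual tree of a dissection is an $(m+1)$-ary tree with $n$ inner nodes. This is a bijection, and it maps flips to rotations. Hence $d_m(n)$ is the maximum of $\dist(T, T')$, and we shall work with dissections only.

\subsection{Fans}

For each vertex~$x$, exactly one dissection has all its diagonals incident to~$x$. We call it the \emph{fan} at~$x$. The upper bound below is obtained as in~\cite{STT}.

\begin{prop}
\label{P:Fan}
For all $m, n \ge 1$, we have
\begin{equation}
\label{E:Fan}
n-1 \le d_m(n) \le 2n - 2 - \Big\lceil \frac{4(n-1)}{mn+2} \Big\rceil.
\end{equation}
\end{prop}

\begin{proof}
The fans at two adjacent vertices share no diagonal, which gives the first inequality.

If a dissection is not the fan at~$x$, then some cell containing~$x$ is bounded by a diagonal that avoids~$x$. That diagonal can be flipped into one that ends at~$x$. So $\dist(T, T')$ is at most $2n-2$ minus the total number of diagonals of $T$ and~$T'$ at~$x$. The average of this number over~$x$ is $4(n-1)/(mn+2)$.
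\end{proof}

This proves the upper bounds of the Theorem. It also proves $d_m(n) \ge 2n-14$ for $n \le 13$, and $d_2(n) \ge 2n-8$ for $n \le 7$. Together with the equality $d_1(n) = 2n-6$ for $n \ge 11$ of~\cite{Pou}, it settles the case $m = 1$. \emph{From now on, we assume $m \ge 2$.}

\subsection{The Key Lemma}

Call a chord \emph{admissible} if the boundary arcs of~$P$ between its ends have length congruent to~$1$ modulo~$m$. If one of the two arcs has this property, so does the other. The sides of~$P$ are admissible. So are the diagonals of a dissection, because a diagonal that cuts off $j$~cells spans $jm+1$ sides.

\begin{lemm}[{\bf Key Lemma}]
\label{L:Key}
Assume that a flip exchanges the diagonals $g$ and~$g'$. Let $x$ be an end of~$g$, and let $x'$ be an end of~$g'$. If the chord $xx'$ is admissible, then it is a side of~$P$ or a diagonal that is present both before and after the flip.
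\end{lemm}

\begin{proof}
In the dissection that contains~$g$, one of the two cells adjacent to~$g$ contains both $x$ and~$x'$. Going clockwise from~$x$ to~$x'$ around this cell, we traverse $j$~sides, with $1 \le j \le m+1$. Each of them is admissible, so the clockwise arc of~$P$ from~$x$ to~$x'$ has length congruent to~$j$. Hence $j \equiv 1 \pmod m$, that is, $j = 1$ or $j = m+1$. So $xx'$ is a side of the cell. It is not~$g$, and therefore the flip leaves it in place.
\end{proof}

\section{Direct steps and their witnesses}
\label{S:Steps}

\subsection{Direct and idle steps}

Let $T, T'$ be dissections with no common diagonal, and let $(T_0, \dots, T_L)$ be a path of flips from~$T$ to~$T'$. The flip from $T_{t-1}$ to~$T_t$ is called \emph{step~$t$}.

\begin{defi}
A step \emph{discards} a diagonal $e$ of~$T$ if it is the first step that removes~$e$. It \emph{installs} a diagonal~$f$ of~$T'$ if it is the last step that creates~$f$. A step is \emph{direct} if it both discards and installs a diagonal, and \emph{idle} if it does neither.
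\end{defi}

Exactly $n-1$ steps discard a diagonal, and exactly $n-1$ install one. So, if there are $D$ direct steps and $E$ idle steps, we have
\begin{equation}
\label{E:Length}
L = 2n - 2 - D + E.
\end{equation}
Our task is to bound $D - E$. We shall constantly use the following observation: if $e \in T$ crosses $f \in T'$, then $e$ is discarded no later than $f$ is installed.

\subsection{Twisted pairs}

Deleting two disjoint sides splits the boundary of~$P$ into a \emph{top} arc $u_0, \dots, u_A$ and a \emph{bottom} arc $v_0, \dots, v_B$, with $A + B = mn$. We draw both arcs from west to east, the deleted sides being $u_0v_0$ and $u_Av_B$. Two vertices of the same arc span an admissible chord when their indices are at a distance congruent to~$1$ modulo~$m$. The chord $u_iv_j$ is admissible when $m$ divides $i+j$.

Assume that every diagonal of~$T$ joins the top to the bottom. We call these diagonals \emph{rungs}, and number them $e_1, \dots, e_{n-1}$ from west to east. A vertex that is not an end of~$e_k$ lies either \emph{west} or \emph{east} of~$e_k$, and a diagonal crosses~$e_k$ exactly when it has one end on each side. So the rungs crossed by a diagonal are consecutive. If there is at least one, the diagonal has a well defined \emph{west end} and \emph{east end}.

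A diagonal of~$T'$ is called \emph{upper} if both of its ends are on the top, \emph{lower} if both are on the bottom, and \emph{middle} otherwise.

\begin{defi}
\label{D:Twisted}
In this setting, the pair $(T, T')$ is \emph{twisted} if the following hold.

$(a)$ No vertex is an end of three rungs, or of two diagonals of~$T'$.

$(b)$ There exist indices $k_1 \le k_2 \le k_3 \le k_4$ such that

\quad - every upper diagonal crosses $e_{k_4}$, and crosses no rung west of~$e_{k_2}$;

\quad - every middle diagonal crosses $e_{k_2}$ and $e_{k_3}$, and has its west end on the top;

\quad - every lower diagonal crosses $e_{k_1}$, and crosses no rung east of~$e_{k_3}$.

$(c)$ If the west end of a diagonal of~$T'$ lies west of a rung, then an admissible chord joins it to one of the ends of that rung. The same holds with east in place of west.
\end{defi}

By~$(b)$, the dissections of a twisted pair have no common diagonal. The definition is invariant under the \emph{half-turn}, which exchanges top with bottom, and west with east. For the rest of this section, we fix a twisted pair and a path $(T_0, \dots, T_L)$ from $T$ to~$T'$.

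The upper diagonals all pass over the top end of~$e_{k_4}$, so they are nested. The middle diagonals are ordered from west to east. By~$(a)$, both orders are strict at both ends.

\begin{lemm}
\label{L:Order}
Assume that a direct step discards~$e$ and installs~$f$, and that $f'$ is installed earlier.

$(i)$ If $f$ and $f'$ are upper, then the ends of~$f'$ lie strictly between those of~$f$.

$(ii)$ If $f$ and $f'$ are middle, then $e \ne e_{k_2}$, and $f$ lies east or west of~$f'$ according to whether $e$ lies east or west of~$e_{k_2}$.
\end{lemm}

\begin{proof}
The rung~$e$ crosses~$f$ and does not cross~$f'$. This gives~$(i)$, since a rung that crosses the inner one of two upper diagonals also crosses the outer one.

In~$(ii)$, the diagonal~$f'$ crosses~$e_{k_2}$, whence $e \ne e_{k_2}$. Suppose that $e$ lies east of~$e_{k_2}$. Then the west end of~$f'$ lies west of~$e$, so its east end does not lie east of~$e$. The east end of~$f$ does, so $f$ lies east of~$f'$. The other case is symmetric.
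\end{proof}

\subsection{Six types of direct steps}

Among $e_{k_2}, \dots, e_{k_4}$, let $e^+$ be the rung that is discarded last, say at step~$\tau^+$. Let $P^+$ be the closed part of~$P$ on the east side of~$e^+$. Symmetrically, let $e^-$ be the last of $e_{k_1}, \dots, e_{k_3}$ to be discarded, say at step~$\tau^-$, and let $P^-$ be the closed part on the west side of~$e^-$. These definitions imply
\begin{equation}
\label{E:Same}
\text{if $e^+$ and $e^-$ both belong to $\{e_{k_2}, \dots, e_{k_3}\}$, then $e^+ = e^-$.}
\end{equation}

\begin{lemm}
\label{L:Zone}
Let $f$ be installed before step~$\tau^+$. If $f$ is upper, it lies in~$P^+$. Otherwise it does not, and all the rungs it crosses lie west of~$e^+$.
\end{lemm}

\begin{proof}
The diagonal~$f$ does not cross~$e^+$, whose index lies between $k_2$ and~$k_4$. If $f$ is upper, it crosses~$e_{k_4}$. Otherwise, it crosses $e_{k_1}$ or~$e_{k_2}$.
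\end{proof}

\begin{defi}
A direct step~$t$, which discards~$e_k$ and installs~$f$, has
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\emph{type} $\tI^+$ & if $f$ is upper and $t < \tau^+$, & \emph{type} $\tI^-$ & if $f$ is lower and $t < \tau^-$,\\
\emph{type} $\tII^+$ & if $f$ is upper and $t \ge \tau^+$, & \emph{type} $\tII^-$ & if $f$ is lower and $t \ge \tau^-$,\\
\emph{type} $\tIII^+$ & if $f$ is middle and $k \ge k_2$, & \emph{type} $\tIII^-$ & if $f$ is middle and $k < k_2$.
\end{tabular}
\end{center}
\end{defi}

Every direct step has exactly one type. We now specify which idle steps may pay for each type.

\begin{defi}
A \emph{witness of type~$\tI^+$} is an idle step $t < \tau^+$ whose two diagonals lie in~$P^+$.

A \emph{witness of type~$\tII^+$} is an idle step~$t$, creating a diagonal~$g$, such that

\quad - step~$t$ comes after the first direct step of type~$\tII^+$;

\quad - $g$ crosses the rung discarded by that first step;

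\quad - $g$ has the same west end as a diagonal installed after step~$t$ by a direct step of type~$\tII^+$.

Witnesses of type~$\tIII^+$ are defined in the same way as those of type~$\tII^+$. Witnesses of types $\tI^-$, $\tII^-$, $\tIII^-$ are defined symmetrically, using $\tau^-$, $P^-$, and east ends.
\end{defi}

The half-turn exchanges the signs, except that the threshold between $\tIII^+$ and~$\tIII^-$ is not placed symmetrically. This is harmless, since all we use about the threshold rung is that every middle diagonal crosses it.

\begin{lemm}
\label{L:OneSided}
Consider one of the types $\tII^\pm$, $\tIII^\pm$, and assume that there are $s$ direct steps of this type. Then there are at least $s-2$ witnesses of this type. There are at least $s-1$ if no two rungs share an end.
\end{lemm}

\begin{proof}
By symmetry, we consider $\tII^+$ and~$\tIII^+$, and we may assume $s \ge 2$. Let $t_1 < \dots < t_s$ be the direct steps in question. Let $f^i$ be the diagonal installed at step~$t_i$, let $z_i$ be its west end, and let $e_k$ be the rung discarded at step~$t_1$. We first show that, for $i \ge 2$,
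\begin{equation}
\label{E:Cleared}
\parbox{0.8\textwidth}{$f^i$ crosses~$e_k$, and every rung west of~$e_k$ that $f^i$ crosses is discarded no later than step~$t_1$.}
\end{equation}

For type~$\tII^+$, Lemma~\ref{L:Order}$(i)$ says that $f^i$ surrounds~$f^1$, so it crosses~$e_k$. Suppose that it crosses~$e_j$ with $j < k$. Then we have $j \ge k_2$. If $j \le k_4$, then $e_j$ is discarded no later than step~$\tau^+$, and $\tau^+ \le t_1$. If $j > k_4$, then $e_j$ lies between $e_{k_4}$ and~$e_k$, so it crosses~$f^1$.

For type~$\tIII^+$, the diagonal~$f^1$ crosses $e_{k_2}, \dots, e_k$. So the rung discarded at step~$t_i$ lies east of~$e_k$. As $f^i$ crosses that rung and~$e_{k_2}$, it crosses~$e_k$. By Lemma~\ref{L:Order}$(ii)$, $f^i$ lies east of~$f^1$, so every rung west of~$e_k$ that crosses~$f^i$ also crosses~$f^1$. This proves~\eqref{E:Cleared}.

Since $T_{t_1-1}$ contains~$e_k$, the only diagonal of~$T_{t_1}$ that crosses~$e_k$ is~$f^1$. It does not end at~$z_i$ for $i \ge 2$. Let $r_i$ be the first step after~$t_1$ that creates a diagonal~$g$ ending at~$z_i$ and crossing~$e_k$. We have $r_i \le t_i$. The steps $r_2, \dots, r_s$ are distinct, because $z_i$ is the west end of~$g$.

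Suppose that step~$r_i$ discards a rung~$e_j$. Then $g$ crosses both $e_j$ and~$e_k$, so $z_i$ lies west of~$e_j$. If $j < k$, this implies that $f^i$ crosses~$e_j$, contradicting~\eqref{E:Cleared}. So we have $j > k$. By Definition~\ref{D:Twisted}$(c)$, the chord $z_iy$ is admissible for some end~$y$ of~$e_j$. By the Key Lemma, it is a side of~$P$ or a diagonal of~$T_{r_i-1}$. By the choice of~$r_i$, it does not cross~$e_k$. Hence $y$ is an end of~$e_k$, which forces $j = k+1$. This can happen for at most one~$i$, and for none if no two rungs share an end.

In all other cases, step~$r_i$ discards nothing, so we have $r_i < t_i$. As $f^i$ is the only diagonal of~$T'$ at~$z_i$, step~$r_i$ installs nothing either. So it is a witness.
\end{proof}

\subsection{The witnesses are distinct}

\begin{lemm}
\label{L:Distinct}
No step is a witness of two different types.
\end{lemm}

\begin{proof}
Suppose that step~$t$, which creates~$g$, is a witness of two types. Up to symmetry, there are six cases.

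\smallskip
\noindent{\bf Case 1:} $\tI^+$ and $\tI^-$. Then $g$ lies in both $P^+$ and~$P^-$, and is distinct from $e^+$ and~$e^-$. So $e^+$ lies strictly west of~$e^-$. This puts both rungs in $\{e_{k_2}, \dots, e_{k_3}\}$, contradicting~\eqref{E:Same}.

\smallskip
\noindent{\bf Case 2:} $\tI^+$ and $\tII^+$. The first type requires $t < \tau^+$, and the second $t > \tau^+$.

\smallskip
\noindent{\bf Case 3:} $\tI^+$ and one of $\tII^-$, $\tIII^+$, $\tIII^-$. The first direct step of the latter type precedes~$t$, hence~$\tau^+$, and it installs a diagonal that is not upper. By Lemma~\ref{L:Zone}, the rung it discards lies west of~$e^+$. As $g$ crosses that rung, it does not lie in~$P^+$, a contradiction.

\smallskip
\noindent{\bf Case 4:} $\tII^+$ and $\tIII^+$. The west end of~$g$ would be an end of both an upper and a middle diagonal.

\smallskip
\noindent{\bf Case 5:} $\tIII^+$ and one of $\tII^-$, $\tIII^-$. Let $f$ be the diagonal installed by the first direct step of type~$\tIII^+$. It belongs to~$T_t$. By Lemma~\ref{L:Order}$(ii)$, the west end of~$g$ is a top vertex strictly east of the top end of~$f$.

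The east end of~$g$ is the east end of a diagonal~$f'$ that is installed after~$f$, by a direct step of type $\tII^-$ or~$\tIII^-$. We claim that it is a bottom vertex strictly west of the bottom end of~$f$. If $f'$ is middle, this is Lemma~\ref{L:Order}$(ii)$. If $f'$ is lower, it passes over the bottom end of~$e_{k_1}$, which lies west of the bottom end of~$f$, and the claim follows because $f$ and~$f'$ are disjoint. So $g$ crosses~$f$, although both belong to~$T_t$.

\smallskip
\noindent{\bf Case 6:} $\tII^+$ and $\tII^-$. Let $e$ and~$e'$ be the rungs discarded by the first direct steps of these two types. They are distinct, and $g$ crosses both. As $e'$ crosses a lower diagonal, its index is at most~$k_3$. Consider the upper diagonal with the same west end as~$g$. Its west end lies west of~$e'$, and its east end lies east of~$e_{k_4}$. So it crosses~$e'$, and the index of~$e'$ is at least~$k_2$. Symmetrically, $e$ also belongs to $\{e_{k_2}, \dots, e_{k_3}\}$.

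Now $e$ is discarded no earlier than step~$\tau^+$, which forces $e = e^+$. Similarly, we have $e' = e^-$. This contradicts~\eqref{E:Same}.
\end{proof}

Combining Lemma~\ref{L:Distinct} with~\eqref{E:Length}, we obtain the following criterion.

\begin{prop}
\label{P:Criterion}
Let $(T, T')$ be a twisted pair. Assume that, along every path from $T$ to~$T'$ and for each of the six types, the number of direct steps exceeds the number of witnesses by at most~$c$. Then we have $\dist(T, T') \ge 2n - 2 - 6c$.
\end{prop}

It remains to construct twisted pairs and to find witnesses of types~$\tI^\pm$. Both constructions use the parameter $q = \lceil 2n/3 \rceil - 1$, which satisfies
\begin{equation}
\label{E:q}
2n - 3 \le 3q \le 2n-1.
\end{equation}
In both, we label the vertices cyclically by writing $u_i = v_{-1-i}$ for $i < 0$, and $u_i = v_{mn+1-i}$ for $i > A$.

\section{Ternary trees}
\label{S:Ternary}

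\subsection{A lower bound in $2n-8$}

For $m = 2$, two families of parallel diagonals suffice.

\begin{prop}
\label{P:Ternary}
Assume $m = 2$, $n \ge 8$, and $A = B = n$. Let $T$ consist of the rungs $e_k = u_kv_k$, and let $T'$ consist of the diagonals $f_\ell = u_{q-\ell}u_{q+\ell+1}$, for $1 \le k, \ell \le n-1$. Then we have $\dist(T, T') \ge 2n-8$.
\end{prop}

\begin{proof}
The diagonal~$f_\ell$ is
\begin{center}
\begin{tabular}{lll}
upper & for $\ell < n-q$, & and crosses~$e_k$ for $q-\ell < k \le q+\ell$,\\
middle & for $n-q \le \ell \le q$, & and crosses~$e_k$ for $q-\ell < k < 2n-q-\ell$,\\
lower & for $\ell > q$, & and crosses~$e_k$ for $\ell-q \le k < 2n-q-\ell$.
\end{tabular}
\end{center}
So Definition~\ref{D:Twisted}$(b)$ holds with
$$k_1 = n-q-1, \quad k_2 = 2q-n+2, \quad k_3 = 2n-2q-2, \quad k_4 = q+1.$$
The inequalities between these indices follow from~\eqref{E:q} and $n \ge 8$. Condition~$(a)$ is clear, and no two rungs share an end. Finally, as $m = 2$, every vertex outside an admissible chord is joined to one of its ends by an admissible chord. This gives~$(c)$, so the pair is twisted.

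We apply Proposition~\ref{P:Criterion} with $c = 1$. By Lemma~\ref{L:OneSided} and symmetry, only type~$\tI^+$ has to be considered. Let $t_1 < \dots < t_s$ be the direct steps of this type, with $s \ge 2$, and let $f$ be the diagonal installed at step~$t_s$. It lies in~$P^+$ by Lemma~\ref{L:Zone}.

For $i < s$, let $y_i$ be the bottom end of the rung discarded at step~$t_i$. That rung crosses~$f$, by Lemma~\ref{L:Order}$(i)$. Let $r_i$ be the last step before~$t_s$ that removes a diagonal ending at~$y_i$ and crossing~$f$. The other end of this diagonal lies strictly between the ends of~$f$. So step~$r_i$ takes place in~$P^+$, and the steps $r_1, \dots, r_{s-1}$ are distinct. Moreover, the only diagonal of~$T_{t_s-1}$ that crosses~$f$ is the rung discarded at step~$t_s$, which does not end at~$y_i$. Hence no diagonal of~$T_{r_i}$ ends at~$y_i$ and crosses~$f$.

Suppose that step~$r_i$ installs a diagonal~$f'$. By Lemmas \ref{L:Zone} and~\ref{L:Order}$(i)$, the ends of~$f'$ lie strictly between those of~$f$. One of them is joined to~$y_i$ by an admissible chord. This chord crosses~$f$, and it belongs to~$T_{r_i}$ by the Key Lemma, a contradiction. So step~$r_i$ installs nothing.

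In particular, we have $r_i \ne t_i$. As there is only one rung at~$y_i$, step~$r_i$ discards nothing either. We have thus found $s-1$ witnesses of type~$\tI^+$.
\end{proof}

\subsection{Application: edge slides}

Consider the noncrossing spanning trees on $p$ points in convex position. If $ab$ and~$bc$ are edges of such a tree, a \emph{slide} replaces~$ab$ with~$ac$, provided the result is still noncrossing. See~\cite{NPTZ} for this operation and its relatives.

\begin{coro}
For $p \ge 5$ points in convex position, the maximal slide distance between two noncrossing spanning trees lies between $2p-10$ and $2p-6$.
\end{coro}

\begin{proof}
Take $m = 2$ and $n = p-1$, and mark every other vertex of~$P$. Joining the two marked vertices of each cell gives the classical bijection between dissections and noncrossing spanning trees on the marked vertices, see~\cite{Apo}.

The three dissections of a hexagon with marked vertices $a, b, c$ correspond to the three pairs of sides of the triangle~$abc$. So every flip is a slide. Conversely, if $ab$ can slide along~$bc$, then no edge leaves~$b$ between these two edges. Their cells are therefore adjacent, and the slide is a flip. So the maximal slide distance is $d_2(p-1)$, and we apply Propositions \ref{P:Fan} and~\ref{P:Ternary}.
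\end{proof}

By contrast, $\frac74(p-1)$ moves always suffice if the edge~$bc$ is not required to be present~\cite{ADV}.

\section{A lower bound in $2n-14$}
\label{S:General}

\subsection{Starting from a zigzag}

For $m \ge 3$, a vertex need not be joined admissibly to either end of a rung, so Definition~\ref{D:Twisted}$(c)$ is a real constraint. We meet it by placing the ends of all rungs at multiples of~$m$. The price is that consecutive rungs share an end, so that types~$\tI^\pm$ need a new argument.

Assume $n \ge 11$. Put $h = \lfloor n/2 \rfloor$, $A = mh$, and $B = m(n-h)$. The vertices $u_{mi}$ with $0 \le i \le h$, and $v_{mj}$ with $0 \le j \le n-h$, are called \emph{pivots}. Let $T$ be the zigzag with rungs
\begin{equation}
\label{E:T}
e_k = u_{m\lfloor k/2 \rfloor}\, v_{m\lceil k/2 \rceil} \qquad (1 \le k \le n-1).
\end{equation}
Let $T'$ consist of the diagonals $f_\ell = u_{\alpha_\ell} u_{\beta_\ell}$, for $1 \le \ell \le n-1$, where
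\begin{equation}
\label{E:Tprime}
(\alpha_\ell, \beta_\ell) =
\begin{cases}
\big(m\frac{q-\ell}2,\ m\frac{q+\ell}2 + 1\big) & \text{if $q-\ell$ is even},\\[1mm]
\big(m\frac{q-\ell+1}2 - 1,\ m\frac{q+\ell+1}2\big) & \text{if $q-\ell$ is odd}.
\end{cases}
\end{equation}
We have $\beta_\ell - \alpha_\ell = m\ell+1$. When $\ell$ increases by~$1$, the index~$\alpha_\ell$ decreases and the index~$\beta_\ell$ increases, one by~$1$ and the other by~$m-1$. So $T'$ is a dissection whose diagonals have no common end.

\begin{prop}
\label{P:General}
For $m \ge 2$ and $n \ge 11$, the dissections of \eqref{E:T} and~\eqref{E:Tprime} satisfy $\dist(T, T') \ge 2n-14$.
\end{prop}

\begin{exam}
For $m = 3$ and $n = 12$, we have $q = 7$, and $T$ is the path $u_0, v_3, u_3, v_6, \dots, u_{15}, v_{18}$. The upper diagonals of~$T'$ are $u_9u_{13}$, $u_8u_{15}$, $u_6u_{16}$, $u_5u_{18}$. The middle ones are $u_3v_{18}$, $u_2v_{16}$, $u_0v_{15}$. The lower ones are $v_0v_{13}$, $v_2v_{12}$, $v_3v_{10}$, $v_5v_9$.
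\end{exam}

\begin{lemm}
\label{L:Twisted}
The pair $(T, T')$ is twisted. Every upper or lower diagonal of~$T'$ has exactly one end that is a pivot.
\end{lemm}

\begin{proof}
Condition~$(a)$ is clear. The diagonal~$f_\ell$ is upper for $\ell < 2h-q$, middle for $2h-q \le \ell \le q$, and lower for $\ell > q$. By~\eqref{E:q}, all three ranges are nonempty. Put
$$k_1 = n-q-1, \quad k_2 = 2(q-h+1), \quad k_3 = 2(n-q-1), \quad k_4 = q+1.$$
The inequalities $k_1 \le k_2$ and $k_3 \le k_4$ follow from $3q \ge 2n-3$. The inequality $k_2 \le k_3$ reads $2q \le n+h-2$, and it follows from $3q \le 2n-1$ and $n \ge 11$.

The rungs at~$u_{mi}$ are $e_{2i}$ and~$e_{2i+1}$, and those at~$v_{mj}$ are $e_{2j-1}$ and~$e_{2j}$, whenever these indices lie in $[1, n-1]$. We check~$(b)$ on the extreme diagonals of each kind.

\quad - The innermost upper diagonal~$f_1$ passes over $u_{m\lceil q/2 \rceil}$, so it crosses~$e_{k_4}$. The outermost one has west end $u_{m(q-h+1)-1}$, so it crosses no rung west of~$e_{k_2}$.

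\quad - Every middle diagonal joins some~$u_i$ with $i \le m(q-h)$ to some~$v_j$ with $j \ge m(n-q)$. The former lies west of~$e_{k_2}$, and the latter lies east of~$e_{k_3}$.

\quad - The innermost lower diagonal~$f_{n-1}$ passes over $v_{m\lfloor (n-q)/2 \rfloor}$, so it crosses~$e_{k_1}$. The outermost one has east end $v_{m(n-q-1)+1}$, so it crosses no rung east of~$e_{k_3}$.

In each case, $u_{\alpha_\ell}$ is the west end of~$f_\ell$, and $u_{\beta_\ell}$ is its east end. Read on their own arc, west ends have an index congruent to $0$ or~$-1$ modulo~$m$, and east ends have an index congruent to $0$ or~$1$. An end that is a pivot is joined admissibly to every pivot of the other arc. A west end that is not a pivot is joined admissibly to every pivot further east on its own arc, and symmetrically for an east end. This gives~$(c)$.

Finally, the two ends of an upper or lower diagonal have residues $(0, 1)$ or $(-1, 0)$, which gives the last assertion.
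\end{proof}

The main point is the following lemma.

\begin{lemm}
\label{L:Nested}
Consider a path from $T$ to~$T'$ with $s$ direct steps of type~$\tI^+$. Then it has at least $s-2$ witnesses of type~$\tI^+$. The same holds for type~$\tI^-$.
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{P:General} from Lemma~\ref{L:Nested}]
By Lemmas \ref{L:Twisted}, \ref{L:OneSided}, and~\ref{L:Nested}, Proposition~\ref{P:Criterion} applies with $c = 2$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:Nested}}

Besides Lemma~\ref{L:Twisted}, we use only the following facts: the rungs join pivots, each pivot is an end of at most two rungs, and each pivot inside its arc is an end of exactly two. These facts are invariant under the half-turn, so it suffices to treat type~$\tI^+$.

Let $t_1 < \dots < t_s$ be the direct steps of this type, with $s \ge 2$, and let $f^i$ be the diagonal installed at step~$t_i$. Let $H$ be the set of pivots lying strictly between the ends of~$f^s$. Two top pivots never span an admissible chord, so a diagonal of a dissection has at most one end in~$H$. By Lemma~\ref{L:Zone}, the vertices of~$H$ lie east of~$e^+$. Hence
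\begin{equation}
\label{E:InZone}
\parbox{0.8\textwidth}{a step $t \le t_s$ that removes or creates a diagonal with an end in~$H$ takes place in~$P^+$.}
\end{equation}
Moreover, Lemmas \ref{L:Zone}, \ref{L:Order}$(i)$, and~\ref{L:Twisted} give:
\begin{equation}
\label{E:Installed}
\parbox{0.8\textwidth}{a diagonal installed in~$P^+$ before step~$t_s$ is upper and has an end in~$H$.}
\end{equation}

We colour the vertices. Among the $m$ consecutive top vertices that begin with the west end of~$f^1$, there is a pivot~$w_0$. It belongs to~$H$, and its east neighbour lies strictly between the ends of~$f^1$. Let $w_0y_0$ be the eastern one of the two rungs at~$w_0$. Colour \emph{white} the top vertices up to and including~$w_0$, and the bottom vertices strictly west of~$y_0$. Colour all other vertices \emph{black}.

Call a diagonal \emph{special} if it has an end in~$H$ and its two ends have different colours. Its end outside~$H$ is its \emph{tail}. The rung $w_0y_0$ is special, and every other rung has both ends of the same colour. The diagonals $f^1, \dots, f^{s-1}$ are special.

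Let $X$ be the set of tails of $f^1, \dots, f^{s-1}$. It consists of $s-1$ top vertices, none of which is a pivot. Let $Y$ be the set of bottom vertices that are the tail of a special diagonal of some~$T_t$ with $t < t_s$. All of them are pivots, and $y_0$ belongs to~$Y$. Call a step \emph{useful} if it is a witness of type~$\tI^+$ or if it discards a rung with an end in~$Y$. At most $2|Y|$ steps are of the second kind. So it suffices to exhibit $s - 2 + 2|Y|$ distinct useful steps.

For $x$ in $X \cup Y$, with $x \ne y_0$, no special diagonal of~$T_0$ has tail~$x$. Let $r(x)$ be the first step that creates one. We have $r(x) < t_s$, and the steps $r(x)$ are pairwise distinct.

\begin{claim}
\label{C:Birth}
Each step $r(x)$ is useful.
\end{claim}

\begin{proof}
Let $xw$ be the special diagonal created at step~$r(x)$, with $w \in H$.

Assume first that this step discards nothing. Suppose that it installs~$xw$. Then $xw$ is upper, by \eqref{E:InZone} and~\eqref{E:Installed}, so $x$ belongs to~$X$ and $xw$ is one of the~$f^i$. But $f^i$ is installed by a direct step, a contradiction. So step~$r(x)$ is idle, and it is a witness by~\eqref{E:InZone}.

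Assume now that it discards a rung $w'y$, with $w'$ on the top. We must show that $y$ belongs to~$Y$. This is clear for the rung $w_0y_0$, so we may assume that $w'$ and~$y$ have the same colour. If this is not the colour of~$w$, then the admissible chord $yw$ is special. It belongs to $T_{r(x)-1}$ by the Key Lemma, whence $y \in Y$.

There remains the case when $w$, $w'$, and~$y$ have one colour and $x$ has the other. We show that it cannot occur, by proving that $xw'$ is an admissible special diagonal. The Key Lemma then puts it in~$T_{r(x)-1}$, contradicting the choice of~$r(x)$.

Suppose $x \in X$. Since $xw$ crosses~$w'y$, the pivot~$w'$ lies strictly between $x$ and~$w$. So $w'$ belongs to~$H$, and $xw'$ is admissible because $xw$ is. It is not a side of~$P$. Indeed, the only top side with ends of different colours joins~$w_0$ to its east neighbour, and neither of these vertices belongs to~$X$.

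Suppose $x \in Y$. Then $xw'$ joins a bottom pivot to a top pivot, so it is admissible. If $x$ is black, it lies east of the white vertex~$y$. As $xw$ crosses~$w'y$, the vertex~$w$ then lies west of~$w'$. If $x$ is white, the same argument shows that $w$ lies east of~$w'$. In both cases, the colour of~$w'$ shows that it lies between $w$ and~$w_0$, possibly coinciding with~$w_0$. So $w'$ belongs to~$H$, and $xw'$ is a special diagonal.
\end{proof}

Now let $y$ belong to~$Y$. Some~$T_t$ with $t < t_s$ contains a diagonal from~$y$ to~$H$. The dissection $T_{t_s}$ contains none, because all such diagonals cross~$f^s$. So we can choose a step $r'(y) \le t_s$ such that $T_{r'(y)-1}$ contains a diagonal from~$y$ to~$H$ and $T_{r'(y)}$ does not. The steps $r'(y)$ are pairwise distinct, since each removes a diagonal whose only bottom end is~$y$.

\begin{claim}
\label{C:Death}
Each step $r'(y)$ is useful, and is distinct from all the steps $r(x)$.
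\end{claim}

\begin{proof}
Suppose that the diagonal created at step~$r'(y)$ has an end~$w$ in~$H$. The chord $yw$ is admissible, so it belongs to~$T_{r'(y)}$ by the Key Lemma. This contradicts the choice of~$r'(y)$. So the created diagonal has no end in~$H$, and $r'(y)$ is none of the steps~$r(x)$.

If step~$r'(y)$ discards a rung, that rung ends at~$y$, and the step is useful. Otherwise, we have $r'(y) < t_s$, because step~$t_s$ is direct. By \eqref{E:InZone} and~\eqref{E:Installed}, the step takes place in~$P^+$ and installs nothing. So it is a witness.
\end{proof}

Claims \ref{C:Birth} and~\ref{C:Death} provide $(s-1) + (|Y|-1) + |Y|$ distinct useful steps, as required. This completes the proofs of Lemma~\ref{L:Nested} and Proposition~\ref{P:General}. Together with Propositions \ref{P:Fan} and~\ref{P:Ternary}, it establishes the Theorem.

\subsection{Going further}

For $m = 1$, Pournin's theorem says that the upper bound in~\eqref{E:Fan} is exact for $n \ge 11$. The same statement for other arities would read as follows.

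\begin{ques}
For $n$ large, do we have $d_m(n) = 2n-4$ when $m$ is $2$ or~$3$, and $d_m(n) = 2n-3$ when $m \ge 4$?
\end{ques}

We can neither prove nor disprove this. Our count grants a saving to each of the six types separately, and a sharper count would have to show that these savings cannot all occur on one path. For $m \ge 3$, a positive answer would also require other dissections. Indeed, in the pair of Proposition~\ref{P:General}, some pivots are ends of three diagonals, and the fan at such a pivot gives a path of length at most $2n-5$.

\begin{thebibliography}{99}

\bibitem{AMV} R.~Acharya, T.~M\"utze, F.~Verciani, \emph{Flips in colorful triangulations}, J. Comput. Geom. 16 (2025) 295--332.

\bibitem{ABB} O.~Aichholzer, B.~Ballinger, T.~Biedl, M.~Damian, E.\,D.~Demaine, M.~Korman, A.~Lubiw, J.~Lynch, J.~Tkadlec, Y.~Uno, \emph{Reconfiguration of non-crossing spanning trees}, arXiv:2206.03879.

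\bibitem{ADV} O.~Aichholzer, J.~Dorfer, B.~Vogtenhuber, \emph{Constrained flips in plane spanning trees}, arXiv:2508.15520.

\bibitem{Apo} N.~Apostolakis, \emph{Non-crossing trees, quadrangular dissections, ternary trees, and duality-preserving bijections}, Ann. Comb. 25 (2021).

\bibitem{BDKUV} H.\,B.~Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, B.~Vogtenhuber, \emph{Flip distance of non-crossing spanning trees: NP-hardness and improved bounds}, arXiv:2603.22262.

\bibitem{BKUV} H.\,B.~Bjerkevik, L.~Kleist, T.~Ueckerdt, B.~Vogtenhuber, \emph{Flipping non-crossing spanning trees}, arXiv:2410.23809.

\bibitem{Deh} P.~Dehornoy, \emph{On the rotation distance between binary trees}, Adv. Math. 223 (2010) 1316--1355.

\bibitem{EpF} D.~Eppstein, D.~Frishberg, \emph{Improved mixing for the convex polygon triangulation flip walk}, arXiv:2207.09972.

\bibitem{FoR} S.~Fomin, N.~Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. 2005, no.~44, 2709--2757.

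\bibitem{HHP} C.~Huemer, F.~Hurtado, J.~Pfeifle, \emph{The rotation graph of $k$-ary trees is Hamiltonian}, Inform. Process. Lett. 109 (2008) 124--129.

\bibitem{NPTZ} T.\,L.~Nichols, A.~Pilz, C.\,D.~T\'oth, A.\,N.~Zehmakan, \emph{Transition operations over plane trees}, arXiv:1810.02839.

\bibitem{Pou} L.~Pournin, \emph{The diameter of associahedra}, Adv. Math. 259 (2014) 13--42.

\bibitem{STT} D.~Sleator, R.~Tarjan, W.~Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988) 647--681.

\bibitem{Tza} E.~Tzanaki, \emph{Polygon dissections and some generalizations of cluster complexes}, J. Combin. Theory Ser.~A 113 (2006) 1189--1198.

\end{thebibliography}

\end{document}
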